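\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{exs}{Examples}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\cohproj}{cohproj}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\GG}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\La}{\ensuremath{(\mathrm L)}}
\newcommand{\Li}{\ensuremath{(\mathrm L_{\mathrm{inj}})}}
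\newcommand{\Lb}{\ensuremath{(\mathrm L_{\mathrm{bij}})}}

\title{An intrinsic characterization of noncommutative Proj}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for an abelian category to be the noncommutative Proj of a coherent $\Z$-algebra. It involves no ample sequence, no Hom-finiteness and no condition $\chi_1$, and the algebra can always be chosen Koszul. Two variants of the condition characterize the categories coming from Noetherian $\Z$-algebras and those having an ample sequence in the sense of Artin--Zhang and Polishchuk. The three classes are different already among Hom-finite Noetherian categories.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this paper is to determine which abelian categories have the form $\cohproj A$, the category of coherent modules over a coherent $\Z$-algebra $A$ taken modulo finite-dimensional ones. Polishchuk \cite[Theorem 2.4]{P}, extending a theorem of Artin and Zhang \cite{AZ}, proved that a Hom-finite category with an ample sequence $(E_n)$ is of this form, with $A$ built from the spaces $\Hom(E_n,E_m)$. This sufficient condition is not necessary: as noted in \cite{P}, Hom-finiteness already fails for free algebras. His theorem also applies to certain quotients of a category with a coherent sequence, but then the larger category has to be supplied.

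The theorem has since been developed in several directions. Mori and Ueyama \cite[Theorem 2.6]{MU} proved a converse for graded algebras under a condition of type $\chi_1$. Nyman \cite{N} allowed division rings as coefficients, and Ryder \cite{R} allowed more general index sets. The categories attached to regular algebras are characterized in \cite{MU} and \cite{MN}. Necessary and sufficient conditions for a \emph{given} sequence of objects to induce an equivalence were found by De Deken and Lowen \cite{DL} for Grothendieck categories, and by Krause \cite{K} when the graded section ring is assumed coherent; see also \cite{CLW} for general Gabriel topologies. In all these results the generating objects are part of the hypothesis, and the algebra is made of full spaces of morphisms between them.

Our criterion refers to the category alone. Let $X$ be an object, let $\Lambda\subset\End X$ be a finitely generated subalgebra, and let $d\in\Lambda$ satisfy $\ker d=\im d$. Condition \La\ asks that $X$ be a $\Lambda$-equivariant quotient of $U\ot E$, where $E$ is some object and $U$ is a finite-dimensional $\Lambda$-module on which again $\ker d=\im d$. Our main result, Theorem \ref{main}, says that \emph{an abelian category is equivalent to $\cohproj A$ for a coherent $\Z$-algebra $A$ if and only if it is countably generated and satisfies \La}. Moreover, $A$ can be chosen Koszul. It can be chosen Noetherian exactly when the category is Noetherian and the maps $U\to\Hom(E,X)$ can be made injective. An ample sequence exists exactly when they can be made bijective. Thus ample sequences correspond to complete linear systems, and the general case is reached by admitting incomplete ones.

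The criterion yields closure properties that are not visible from the definition. For instance, an abelian category with a countable set of generators and a faithful exact functor to some $\cohproj B$ is itself of the form $\cohproj A$. It also yields new examples among Hom-finite Noetherian categories. Coherent sheaves on the projective plane with a doubled point form the Proj of a Noetherian $\Z$-algebra, although they admit no ample sequence. Gluing a suitable valuation ring to the plane gives a Noetherian category which is the Proj of a coherent $\Z$-algebra but of no Noetherian one. Like \cite[Theorem 2.4]{P}, our results concern $\Z$-algebras. We do not decide when the algebra can be taken to be an ordinary graded algebra.

The proof has two parts. First we build a coherent algebra from a tower of partially defined functors, which replace the functors $\Hom(E_n,-)$. This follows the pattern of \cite{P} and \cite{K}. Dispensing with full faithfulness in such presentations is an idea of Lowen \cite{L}. Then we extract a tower from \La. Over an uncountable field this means satisfying uncountably many conditions in countably many steps. We do it by combining semicontinuity of ranks with a selection argument of the kind used by Gerlits and Nagy \cite{GN}.

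\medskip
\noindent\emph{Conventions.} The ground field $k$ is arbitrary. Categories, subcategories and functors are $k$-linear, and subcategories need not be full. Epimorphisms are called surjections. Our indices are the negatives of those in \cite{P}, so that modules grow towards $+\infty$.

\section{Preliminaries on $\Z$-algebras and linear systems}

We use the terminology of \cite[Section 1]{P}. A \emph{$\Z$-algebra} is an algebra $A=\bigoplus_{m\le n}A_{mn}$ with finite-dimensional components, whose only nonzero products are $A_{lm}\ot A_{mn}\to A_{ln}$, and in which $A_{nn}=k$ acts by scalars. Modules are graded right modules $M=\bigoplus M_n$ with $M_mA_{mn}\subset M_n$. We write $P_m=\bigoplus_nA_{mn}$ for the indecomposable projectives, $S_m$ for their simple quotients, and $\PP$ for the category of finite direct sums of the $P_m$. We identify $M_n$ with $\Hom(P_n,M)$.

A module $M$ is \emph{coherent} if $M$ and the kernels of all maps $Q\to M$ with $Q\in\PP$ are finitely generated. Coherent modules form an abelian category $\coh A$. The algebra is \emph{coherent} if all $P_m$ and $S_m$ are coherent, and \emph{Noetherian} if all $P_m$ are Noetherian. It is \emph{Koszul} if every $S_m$ has a resolution whose $p$-th term is a finite sum of copies of $P_{m+p}$.

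For coherent $A$, let $\pi:\coh A\to\cohproj A$ be the quotient by the finite-dimensional modules. By the definition of a quotient category,
\begin{equation}\label{hom}
\Hom(\pi M,\pi N)=\varinjlim_n\Hom(M_{\ge n},N),
\end{equation}
and each term of the limit is finite-dimensional. A complex becomes exact at a given place under $\pi$ iff it is exact there in all large degrees. Let $\tau M$ be the sum of the finite-dimensional submodules of $M$. Then $(\tau M)_n$ is the kernel of $M_n\to\Hom(\pi P_n,\pi M)$. We say that $A$ has \emph{finite torsion} if $\dim\tau M<\infty$ for all coherent $M$.

\begin{lem}\label{noeth}
A coherent $\Z$-algebra $A$ is Noetherian iff it has finite torsion and all objects of $\cohproj A$ are Noetherian.
\end{lem}

\begin{proof}
The ``only if'' part is clear. Conversely, let $N\subset P_m$ be a submodule. Choose a finitely generated $N'\subset N$ with $\pi N'$ maximal. Every element of $N/N'$ generates a finite-dimensional module, so $N/N'\subset\tau(P_m/N')$ is finite-dimensional. Hence $N$ is finitely generated.
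\end{proof}

From now on $\CC$ is an abelian category. By \cite[Lemma 2.1]{P}, a sequence $(E_n)$ in $\CC$ is \emph{ample} in the sense of that paper iff the following conditions hold. All morphism spaces of $\CC$ are finite-dimensional. For each surjection $X\to Y$, the map $\Hom(E_n,X)\to\Hom(E_n,Y)$ is onto for $n\gg0$. For each $m$, every object is a quotient of a finite sum of objects $E_n$ with $n\ge m$.

A \emph{category of generators} is a full subcategory $\GG\subset\CC$, containing $0$ and having finite direct sums, such that every object of $\CC$ is a quotient of an object of $\GG$. We call $\GG$ \emph{countable} if it has countably many objects and its morphism spaces have at most countable dimension. If such a $\GG$ exists, $\CC$ is \emph{countably generated}.

\begin{defi}
A \emph{test triple} $(X,\Lambda,d)$ consists of an object $X$, a finitely generated unital subalgebra $\Lambda\subset\End X$, and an element $d\in\Lambda$ with $\ker d=\im d$. We say that $\CC$ satisfies \La\ if for every test triple there are an object $E$, a finite-dimensional left $\Lambda$-module $U$ and a $\Lambda$-linear map $\eps:U\to\Hom(E,X)$ such that

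(i) the induced morphism $U\ot E\to X$ is surjective;

(ii) $\ker d=\im d$ on $U$.

\noindent If $\eps$ can always be chosen injective (resp., bijective), we say that $\CC$ satisfies \Li\ (resp., \Lb).
\end{defi}

By (i), $\Lambda$ acts faithfully on $U$. So \La\ forces $\Lambda$ to be finite-dimensional.

We shall need these conditions for diagrams. A subcategory is \emph{finitely generated} if it has finitely many objects and its morphisms are obtained from finitely many of them by composition and linear combination. An \emph{exact pair} is an exact sequence $X\to Y\to Z$ in $\CC$.

\begin{defi}
A \emph{linear system} on a subcategory $\DD\subset\CC$ consists of an object $E\in\CC$, a functor $V$ from $\DD$ to finite-dimensional vector spaces, and a natural transformation $\eps:V\to\Hom(E,-)|_\DD$. We often denote it simply by $V$. It is \emph{generating} if $V(X)\ot E\to X$ is surjective for all $X\in\DD$. It is \emph{embedded} (resp., \emph{complete}) if $\eps$ is injective (resp., bijective).
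\end{defi}

For a morphism $u:X\to Y$ in $\DD$, the transformation $\eps$ induces a map
$$\theta_u(V):\coker V(u)\to\Hom(E,\coker u).$$

\begin{lem}\label{diag}
Assume that $\CC$ satisfies \La, and let $\DD$ be finitely generated.

{\rm(i)} For every finite set $\Sigma$ of exact pairs in $\DD$ there is a generating linear system on $\DD$ which is exact on $\Sigma$. Under \Li\ (resp., \Lb) it can be chosen embedded (resp., complete).

{\rm(ii)} Under \Li\ (resp., \Lb), for any finitely many morphisms $u$ in $\DD$ there is a generating linear system on $\DD$ for which these maps $\theta_u$ are injective (resp., bijective).
\end{lem}

\begin{proof}
(i) For each $(f,g)\in\Sigma$ take the acyclic complex
$$0\to\ker f\to X\xrightarrow{f}Y\xrightarrow{g}Z\to\coker g\to0,$$
and for each $X\in\DD$ take the acyclic complex $0\to X\xrightarrow{1}X\to0$. Let $W=\bigoplus W_a$ be the sum of all terms of these complexes, with inclusions $i_a$, projections $p_a$ and total differential $d$. Let $\Lambda$ be generated by $d$, the idempotents $e_a=i_ap_a$, and all $i_bfp_a$ with $f:W_a\to W_b$ in $\DD$. Every object of $\DD$ occurs among the $W_a$, so $\Lambda$ is finitely generated.

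Choose $(E,U,\eps)$ for the test triple $(W,\Lambda,d)$. Then $\eps$ is the direct sum of maps $e_aU\to\Hom(E,W_a)$. Put $V(W_a)=e_aU$ for $W_a\in\DD$, identifying the spaces for two copies $W_a=W_b$ of one object by means of $i_bp_a\in\Lambda$. Let $f$ act as $i_bfp_a$. This is a generating linear system, and it is exact on $\Sigma$ because $d$ is acyclic on $U$. It inherits injectivity or bijectivity from $\eps$.

(ii) Adjoin to $\DD$ the exact sequences $X\xrightarrow{u}Y\to\coker u\to0$, apply (i), and restrict back to $\DD$. Then $\theta_u$ is the value of $\eps$ at $\coker u$.
\end{proof}

\section{Ample towers and the characterization theorem}

Fix a category of generators $\GG\subset\CC$. We begin with the notion that takes the place of an ample sequence.

\begin{defi}
An \emph{ample tower} consists of subcategories $\DD_n\subset\DD_{n+1}$ $(n\in\Z)$ with union $\GG$, and linear systems $(E_n,V_n,\eps_n)$ on $\DD_n$, such that:

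(T1) the object $E_n$ and all the morphisms $\eps_n(v)$ belong to $\DD_{n+1}$;

(T2) for each exact pair in $\GG$, the functor $V_n$ is exact on it for $n\gg0$;

(T3) for each $m$ and each $X\in\DD_m$, some finite family of morphisms $\eps_n(v)$, with $n\ge m$ and $v\in V_n(X)$, is jointly surjective.
\end{defi}

Given an ample tower, set $A_{nn}=k$ and $A_{mn}=V_n(E_m)$ for $m<n$. For $X\in\DD_m$, $v\in V_m(X)$ and $a\in A_{mn}$, put
$$va=V_n(\eps_m(v))(a)\in V_n(X).$$
Naturality gives $\eps_n(va)=\eps_m(v)\circ\eps_n(a)$, and hence $(va)b=v(ab)$. So $A$ is a $\Z$-algebra, and $\Gamma_mX=\bigoplus_{n\ge m}V_n(X)$ is an $A$-module depending functorially on $X\in\DD_m$.

\begin{prop}\label{tower}
The algebra $A$ of an ample tower is coherent, and there is an equivalence $\cohproj A\simeq\CC$ sending $\pi P_n$ to $E_n$.
\end{prop}

\begin{proof}
Define an additive functor $T:\PP\to\GG$ by $TP_n=E_n$ and $Ta=\eps_n(a)$ for $a\in A_{mn}=\Hom(P_n,P_m)$, $m<n$. For a given object $Q$ and a given morphism $f$ of $\PP$, and for all $n\gg0$, we have
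\begin{equation}\label{VT}
V_n(TQ)=Q_n,\qquad V_n(Tf)=f_n,\qquad \eps_n(v)=Tv\quad(v\in Q_n).
\end{equation}

\emph{Step 1: $A$ is coherent.} Let $X\in\DD_m$. The elements provided by (T3) define a map $\bigoplus P_{n_i}\to\Gamma_mX$. In a large degree $n$ it is obtained by applying $V_n$ to the surjection $\bigoplus E_{n_i}\to X$. By (T2) its cokernel is finite-dimensional, so $\Gamma_mX$ is finitely generated.

Now let $g:Q'\to Q$ be a morphism in $\PP$. Choose $h:X\to TQ'$ in $\GG$ with image $\ker Tg$. By (T2) and \eqref{VT}, for $m\gg0$ the module $(\ker g)_{\ge m}$ is the image of $\Gamma_mh$. Thus $\ker g$ is finitely generated, and all $P_m$ are coherent. Since $(P_m)_{\ge m+1}=\Gamma_{m+1}E_m$ is finitely generated, $S_m$ is coherent too.

\emph{Step 2: a complex $Q''\xrightarrow{f}Q'\xrightarrow{g}Q$ in $\PP$ is exact in large degrees iff its image under $T$ is exact.} The ``if'' part follows from (T2) and \eqref{VT}. For the converse take $h$ as above. For $n\gg0$ and $v\in V_n(X)$ we have $V_n(h)v\in\ker g_n=\im f_n$, so $h\circ\eps_n(v)$ factors through $Tf$. By (T3), $\ker Tg=\im h\subset\im Tf$.

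Extend $T$ to a right exact functor $\coh A\to\CC$ using finite presentations. By Step 2 it takes resolutions by objects of $\PP$ to resolutions, so it is exact. Step 2 with $Q=0$ shows that $TM=0$ iff $\dim M<\infty$. Hence $T$ induces a faithful exact functor $\bar T:\cohproj A\to\CC$.

\emph{Step 3: $\bar T$ is an equivalence.} Let $\phi:TQ\to TQ'$ with $Q,Q'\in\PP$. For $m\gg0$ the map $\Gamma_m\phi:Q_{\ge m}\to Q'_{\ge m}$ defines a morphism $\psi:\pi Q\to\pi Q'$. For $n\ge m$ and $v\in Q_n$ we have
$$\bar T\psi\circ Tv=T(V_n(\phi)v)=\eps_n(V_n(\phi)v)=\phi\circ Tv.$$
By (T3), $\bar T\psi=\phi$. Again by (T3), every object of $\CC$ is the cokernel of some such $\phi$. So $\bar T$ is essentially surjective.

Finally, let $\phi:TM\to TM'$ be any morphism. Choose surjections $p:Q\to M$ and $p':Q'\to M'$ from objects of $\PP$, and a surjection $TQ''\to TQ\times_{TM'}TQ'$ with $Q''\in\PP$. Its two components lift to $\cohproj A$ by the preceding paragraph. Composing the lifts with $\pi p$ and $\pi p'$ gives $\alpha:\pi Q''\to\pi M$ and $\beta:\pi Q''\to\pi M'$ such that $\bar T\alpha$ is surjective and $\phi\circ\bar T\alpha=\bar T\beta$. Since $\bar T$ is faithful and exact, $\alpha$ is surjective and $\beta$ kills $\ker\alpha$. Thus $\beta=\gamma\alpha$ for some $\gamma$, and $\bar T\gamma=\phi$.
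\end{proof}

\begin{rem}
An ample sequence gives an ample tower with $\DD_n=\GG=\CC$ and $V_n=\Hom(E_n,-)$. For this tower, Proposition \ref{tower} is the ample case of \cite[Theorem 2.4]{P}, with the same algebra.
\end{rem}

The next proposition shows that (T1) can be arranged by passing to a subsequence, and that a still sparser subsequence gives a Koszul algebra. The latter fact is an analogue of Backelin's theorem \cite{B} on high Veronese subrings of commutative algebras.

\begin{prop}\label{sparse}
Let $\DD_1\subset\DD_2\subset\cdots$ be finitely generated subcategories with union $\GG$. Let $V_n$ be generating linear systems on $\DD_n$ satisfying {\rm(T2)}. Then $\CC\simeq\cohproj A$ for a coherent Koszul $\Z$-algebra $A$. If in addition, for each morphism $u$ in $\GG$, the map $\theta_u(V_n)$ is injective for $n\gg0$, then $A$ can be chosen to have finite torsion as well.
\end{prop}

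\begin{proof}
We may assume that $0\in\DD_1$. Replacing $E_n$ by an object of $\GG$ that surjects onto it affects none of the hypotheses, so we may also assume that $E_n\in\GG$. By a \emph{thinning} we mean the passage to a subsequence $1\le n_1<n_2<\cdots$, supplemented by the zero system on the subcategory $\{0\}$ for all indices $\le0$. For fixed $n$ the morphisms $\eps_n(v)$ are linear combinations of finitely many morphisms, so some thinning satisfies (T1). It satisfies (T3) because the systems are generating. Thus we may assume that we have an ample tower, and all its thinnings are ample towers too.

Let $A$ be its algebra. For $Q\in\PP$ and $n\gg0$, the functor $T$ takes $Q_n\ot P_n\to Q$ to the surjection $V_n(TQ)\ot E_n\to TQ$. Hence, for every coherent $M$ and all $n\gg0$, the map $M_n\ot P_n\to M$ has finite-dimensional cokernel.

We choose $n_j$ and coherent modules $K^{ij}$, $1\le i\le j$, by induction on $j$. Put $K^{jj}=P_{n_j}$, and for $i<j$ let $K^{ij}$ be the kernel of
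$$\mu^{ij}:(K^{i,j-1})_{n_j}\ot P_{n_j}\to K^{i,j-1}.$$
Take $n_j$ so large that these maps $\mu^{ij}$ have finite-dimensional cokernels, and that the cokernels of the earlier maps $\mu^{i,j-1}$ vanish in degrees $\ge n_j$. Then $\mu^{ij}$ is bijective in degree $n_j$ and surjective in degrees $\ge n_{j+1}$, and $K^{ij}$ vanishes in degrees $\le n_j$.

The algebra $A'$ of this thinning has $A'_{ij}=A_{n_in_j}$ for $1\le i\le j$. The exact functor $M\mapsto\bigoplus_{j\ge1}M_{n_j}$ takes $P_{n_j}$ to $P'_j$. It takes $\mu^{ij}$ to a surjection if $j>i+1$, and to a map with cokernel $S'_i$ if $j=i+1$. Splicing these maps gives the required resolution of $S'_i$ for $i\ge1$. For $i\le0$ we have $S'_i=P'_i$. So $A'$ is Koszul, and Proposition \ref{tower} applies to it.

The additional hypothesis is inherited by thinnings, so it remains to show that it implies finite torsion for the algebra of an ample tower. Let $M$ be the cokernel of $f:Q'\to Q$ in $\PP$. By \eqref{VT}, for $n\gg0$ the map $M_n\to\Hom(\pi P_n,\pi M)$ is identified with $\theta_{Tf}(V_n)$. Thus $(\tau M)_n=0$ for $n\gg0$.
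\end{proof}

Lemma \ref{diag} handles finitely many exact pairs at a time, whereas (T2) concerns all of them. The following lemma bridges the gap. An \emph{$F_\sigma$-set} is a countable union of closed sets.

\begin{lem}\label{select}
Let $\Omega$ be a disjoint union of countably many Noetherian spaces $\Omega_\alpha$. For each $n\ge1$ let $\mathcal B_n$ be a family of $F_\sigma$-subsets of $\Omega$, such that every finite subset of $\Omega$ is disjoint from some member of $\mathcal B_n$. Then one can choose $B_n\in\mathcal B_n$ so that every point lies in only finitely many $B_n$.
\end{lem}

\begin{proof}
We choose $B_n$ and points $c_{n1},c_{n2},\ldots$ inductively. Take $B_n$ avoiding all $c_{ij}$ with $i,j<n$. Write it as a countable union of closed sets, called \emph{pieces}, each contained in one $\Omega_\alpha$. Then choose the points $c_{nj}$ so that every nonempty intersection of finitely many pieces of $B_1,\ldots,B_n$ contains one of them.

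Suppose that $\omega$ lies in some piece. By the Noetherian property, the intersection $Z$ of all pieces containing $\omega$ is the intersection of finitely many of them. So $Z$ contains some $c_{ij}$. If $\omega\in B_n$, then $c_{ij}\in Z\subset B_n$, whence $n\le\max(i,j)$.
\end{proof}

Finite-dimensional vector spaces and their subsets will carry the Zariski topology, which is Noetherian.

\begin{prop}\label{exist}
Let $\GG$ be countable. Assume that for every finitely generated $\DD\subset\GG$ and every finite set of exact pairs in $\DD$ there is a generating linear system on $\DD$ which is exact on these pairs. Then $\CC\simeq\cohproj A$ for a coherent Koszul $\Z$-algebra $A$.
\end{prop}

\begin{proof}
Write $\GG$ as an increasing union of finitely generated subcategories $\DD_n$. Cover the set of composable pairs in $\GG$ by countably many finite-dimensional subspaces $H_\alpha\subset\Hom(X_\alpha,Y_\alpha)\oplus\Hom(Y_\alpha,Z_\alpha)$. Let $\Omega_\alpha$ be the set of exact pairs in $H_\alpha$. For a generating system $V$ on $\DD_n$, define $B(V)\subset\bigsqcup\Omega_\alpha$ as the union, over those $\alpha$ for which $H_\alpha$ lies in $\DD_n$, of the closed sets
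$$\{(f,g)\in\Omega_\alpha:\ \rk V(f)+\rk V(g)<\dim V(Y_\alpha)\}.$$
These are the pairs on which $V$ is not exact. By assumption, Lemma \ref{select} applies to the families $\mathcal B_n=\{B(V)\}$. Each $H_\alpha$ lies in $\DD_n$ for $n\gg0$, so the selected systems satisfy (T2). Now apply Proposition \ref{sparse}.
\end{proof}

To treat \Li\ and \Lb\ in the same way, we need to know how $\theta_u$ varies with $u$.

\begin{lem}\label{semi}
Let $\CC=\cohproj A$ with $A$ coherent, and let $H\subset\Hom(X,Y)$ be a finite-dimensional subspace. Then $H$ can be covered by countably many subsets $\Omega_\alpha$ such that, for every linear system $V$ on a subcategory containing $H$, the set
$$\{u\in\Omega_\alpha:\ \theta_u(V)\text{ is not injective}\}$$
is $F_\sigma$ in $\Omega_\alpha$. If $A$ has finite torsion, the same holds with ``surjective'' in place of ``injective''.
\end{lem}

\begin{proof}
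By \eqref{hom} we can write $X=\pi L$ and $Y=\pi M$ so that $H$ lifts linearly to $\Hom(L,M)$. Denote the lift by $u\mapsto\tilde u$, and put $M^u=\coker\tilde u$ and $\rho_u(j)=\rk\tilde u_j$.

Only countably many functions $\rho_u$ occur. Indeed, $Z_u=\{w\in H:\rho_w\le\rho_u\}$ is an intersection of closed sets of the form $\{w:\rk\tilde w_j\le r\}$, hence of finitely many of them. So there are countably many sets $Z_u$, and $Z_u=Z_w$ implies $\rho_u=\rho_w$. Let the $\Omega_\alpha$ be the sets on which the function $\rho_u$ is fixed. If $A$ has finite torsion, subdivide them further so that for each $\alpha$ there is an integer $t$ with $(\tau M^u)_{\ge t}=0$ for all $u\in\Omega_\alpha$.

Let $(E,V,\eps)$ be a linear system. Write $E=\pi N$ so that $\eps$ lifts to a linear map $V(Y)\to\Hom(N,M)$. For each $m$ choose a presentation $Q'\to Q\to N_{\ge m}\to0$ with $Q,Q'\in\PP$ depending on $m$. We get a complex
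$$V(Y)\xrightarrow{a_m(u)}\Hom(Q,M^u)\xrightarrow{b_m(u)}\Hom(Q',M^u)$$
with $\ker b_m(u)=\Hom(N_{\ge m},M^u)$. On $\Omega_\alpha$ its terms have constant dimension. Moreover, on $\Omega_\alpha$ the ranks of $a_m(u)$ and $b_m(u)$ differ by constants from the ranks of
$$V(Y)\oplus\Hom(Q,L)\to\Hom(Q,M),\qquad \Hom(Q,M)\oplus\Hom(Q',L)\to\Hom(Q',M),$$
where the second components are induced by $\tilde u$. These matrices depend polynomially on $u$, so both ranks are lower semicontinuous on $\Omega_\alpha$.

By \eqref{hom}, $\Hom(E,\coker u)=\varinjlim\ker b_m(u)$. The kernel of the map from $V(Y)$ to this space is the union of the subspaces $\ker a_m(u)$, which increase with $m$, and it contains $\im V(u)$. Thus $\theta_u(V)$ fails to be injective iff
$$\rk V(u)+\rk a_m(u)<\dim V(Y)\quad\text{for some }m.$$
If $A$ has finite torsion, the transition maps of the limit are injective for $m\ge t$. In that case $\theta_u(V)$ fails to be surjective iff
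$$\rk a_m(u)+\rk b_m(u)<\dim\Hom(Q,M^u)\quad\text{for some }m\ge t.$$
For fixed $m$, each of these inequalities defines a closed subset of $\Omega_\alpha$.
\end{proof}

We are ready for the main result.

\begin{thm}\label{main}
Let $\CC$ be a $k$-linear abelian category.

{\rm(i)} $\CC\simeq\cohproj A$ for a coherent $\Z$-algebra $A$ iff $\CC$ is countably generated and satisfies \La.

{\rm(ii)} $\CC\simeq\cohproj A$ for a coherent $\Z$-algebra $A$ with finite torsion iff $\CC$ is countably generated and satisfies \Li. In particular, $\CC\simeq\cohproj A$ for a Noetherian $\Z$-algebra $A$ iff $\CC$ is Noetherian, countably generated and satisfies \Li.

{\rm(iii)} $\CC$ has an ample sequence iff it is countably generated and satisfies \Lb.

\noindent In {\rm(i)} and {\rm(ii)} the algebra can be chosen Koszul.
\end{thm}

\begin{proof}
\emph{Necessity.} The category $\cohproj A$ is generated by the objects $\pi P_n$, so it is countably generated by \eqref{hom}. Let $(\pi M,\Lambda,d)$ be a test triple. The algebra $\End(\pi M)$ is the direct limit of the finite-dimensional algebras $\End(M_{\ge n})$. Lifts of the generators of $\Lambda$ generate a subalgebra of some $\End(M_{\ge n})$. The kernel of its map onto $\Lambda$ is finite-dimensional, so it vanishes after increasing $n$. Thus, replacing $M$ by a truncation, we may assume that $\Lambda$ acts on $M$ and that $\ker d=\im d$ on $M$. If $A$ has finite torsion, we may also assume that $\tau M=0$.

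Let $I$ be a finite set of degrees in which $M$ is generated. Put $U=\bigoplus_{i\in I}M_i$ and $E=\bigoplus_{i\in I}\pi P_i$. The natural map $U\to\Hom(E,\pi M)$ has the properties required in \La, and it is injective if $\tau M=0$.

If $(E_n)$ is an ample sequence, then $\CC$ is clearly countably generated. Given a test triple $(X,\Lambda,d)$, choose $m$ such that $\Hom(E_n,-)$ preserves the surjectivity of $X\to\im d$ for all $n\ge m$. Let $E$ be a finite sum of such $E_n$ that surjects onto $X$, and take $U=\Hom(E,X)$. This proves \Lb.

\emph{Sufficiency.} Part (i) follows from Lemma \ref{diag}(i) and Proposition \ref{exist}. For the other parts, fix a countable category of generators $\GG$ and write it as an increasing union of finitely generated subcategories $\DD_n$. Cover its morphism spaces by countably many finite-dimensional subspaces $H$.

Assume \Li. By (i), Lemma \ref{semi} applies to every $H$. Let $\Omega$ be the disjoint union of all the resulting sets $\Omega_\alpha$. For a generating system $V$ on $\DD_n$, let $B(V)\subset\Omega$ consist of the points $u\in\Omega_\alpha\subset H$ such that $H$ lies in $\DD_n$ and $\theta_u(V)$ is not injective. This is an $F_\sigma$-set, and by Lemma \ref{diag}(ii) it can be made to avoid any given finite set. Lemma \ref{select} gives generating systems $V_n$ on $\DD_n$ such that, for each $u$ in $\GG$, the map $\theta_u(V_n)$ is injective for $n\gg0$.

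These systems satisfy (T2). Indeed, let $(u,g)$ be an exact pair in $\GG$, let $n\gg0$, and let $V_n(g)v=0$. Then $g\circ\eps_n(v)=0$, so $\theta_u(V_n)$ kills the class of $v$, and therefore $v\in\im V_n(u)$. Now (ii) follows from Proposition \ref{sparse} and Lemma \ref{noeth}.

Assume \Lb. A complete generating system on a subcategory containing $X$ and $Y$ embeds $\Hom_\CC(X,Y)$ into $\Hom_k(V(X),V(Y))$. So $\CC$ is Hom-finite. By (ii), the last assertion of Lemma \ref{semi} applies, and we can repeat the selection with ``surjective'' in place of ``injective''. We get generating systems $(E_n,V_n,\eps_n)$ on $\DD_n$ such that, for each $u:X\to Y$ in $\GG$, the map $\Hom(E_n,Y)\to\Hom(E_n,\coker u)$ is onto for $n\gg0$.

Given a surjection $C\to C'$ in $\CC$, choose a surjection $Y\to C$ with $Y\in\GG$. Then $Y\to C'$ is the cokernel of some $u$ in $\GG$. Hence $\Hom(E_n,C)\to\Hom(E_n,C')$ is onto for $n\gg0$. Also, $C$ is a quotient of $V_n(Y)\ot E_n$ for all $n\gg0$. Setting $E_n=E_1$ for $n\le0$, we obtain an ample sequence.
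\end{proof}

Here are the closure properties announced in the introduction.

\begin{cor}\label{sub}
Let $B$ be a coherent $\Z$-algebra. Let $\CC$ be an abelian category with a faithful exact functor $\omega:\CC\to\cohproj B$. Assume that every object of $\CC$ is a quotient of a finite sum of objects from a fixed countable set. Then $\CC\simeq\cohproj A$ for a coherent Koszul $\Z$-algebra $A$. If $B$ is Noetherian, $A$ can be chosen Noetherian.
\end{cor}

\begin{proof}
Since $\omega$ is faithful and exact, $\CC$ is countably generated, and it is Noetherian if $B$ is. Let $(X,\Lambda,d)$ be a test triple in $\CC$. Choose $(E,U,\eps)$ for the test triple $(\omega X,\Lambda,d)$. Let $E'\subset U^*\ot X$ be the intersection of the kernels of $1\ot\lambda-\lambda^*\ot1$, where $\lambda$ runs over a finite set of generators of $\Lambda$. This object represents the functor $Y\mapsto\Hom_\Lambda(U,\Hom(Y,X))$. Let $\eps':U\to\Hom(E',X)$ be the universal element.

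By exactness, $\omega E'$ has the same universal property for $\omega X$. So there is a morphism $t:E\to\omega E'$ with $\eps(v)=\omega(\eps'(v))\circ t$ for all $v\in U$. It follows that $U\ot E'\to X$ is surjective, and that $\eps'$ is injective if $\eps$ is. Now apply Theorem \ref{main}.
\end{proof}

\begin{cor}
Let $\CC_1\to\CC_2\to\cdots$ be exact functors, where each $\CC_n$ is the category $\cohproj$ of a coherent $\Z$-algebra. Then so is $\CC=\varinjlim\CC_n$.
\end{cor}

\begin{proof}
The category $\CC$ is abelian and countably generated, and the functors $\CC_n\to\CC$ are exact. A test triple $(X,\Lambda,d)$ in $\CC$ is the image of a test triple $(X_n,\Lambda_n,d_n)$ in some $\CC_n$. The algebra $\Lambda_n$ is finite-dimensional, so after increasing $n$ the map $\Lambda_n\to\Lambda$ is bijective. The data given by \La\ in $\CC_n$ then map to the required data in $\CC$.
\end{proof}

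\section{Examples of categories without ample sequences}

We have $\Lb\Rightarrow\Li\Rightarrow\La$. In this section we show that neither implication can be reversed, even for countably generated Hom-finite Noetherian categories. Let $x,y$ be affine coordinates on $\mathbb P^2$, let $p$ be the origin, and let $O\subset K=k(x,y)$ be the local ring at $p$.

The first example uses the doubled point, which is the standard source of schemes without enough vector bundles.

\begin{prop}\label{double}
{\rm(i)} Let $X$ be a scheme of finite type over $k$ which admits a faithfully flat morphism from a projective scheme. Then $\coh X\simeq\cohproj A$ for a Noetherian $\Z$-algebra $A$.

{\rm(ii)} Let $X$ be obtained by gluing two copies of $\mathbb P^2$ along $\mathbb P^2\setminus\{p\}$. Then {\rm(i)} applies to $X$, and $\coh X$ is Hom-finite, but $\coh X$ has no ample sequence.
\end{prop}

\begin{proof}
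(i) Cover $X$ by finitely many affine open sets $U_a$, and let $J_a$ be the ideals of their complements. For a coherent sheaf $F$, Deligne's formula \cite{D} states that $F(U_a)=\varinjlim_n\Hom(J_a^n,F)$. So the countably many sheaves $J_a^n$ generate $\coh X$. Pull-back to the projective scheme is faithful and exact. By Serre's theorem its target is $\cohproj$ of a Noetherian algebra, so Corollary \ref{sub} applies.

(ii) The cover $\mathbb P^2\sqcup\mathbb P^2\to X$ gives the first two assertions. Let $p_1,p_2$ be the two copies of $p$. Both have local ring $O\subset K$. An ample sequence would provide a sheaf $E$ with a surjection $w:E\to\OO_X$ such that
$$\Hom(E,\OO_X)\to\Hom(E,k_{p_1})\oplus\Hom(E,k_{p_2})$$
is onto. Choose $v_1,\ldots,v_r:E\to\OO_X$ which vanish at $p_2$ and give a basis of $\Hom(E,k_{p_1})$. By Nakayama's lemma they define an isomorphism $E_{p_1}\to O^r$. Hence $w=\sum c_iv_i$ on $E_{p_1}$ with $c_i\in O$. This identity then holds at the generic point, and so on $E_{p_2}$, because $O$ is torsion-free. Thus $w$ vanishes at $p_2$, a contradiction.
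\end{proof}

For the second example we use the classical valuation defined by a transcendental arc. Choose a series $g\in xk[[x]]$ transcendental over $k(x)$, for instance $\sum_{n\ge1}x^{n!}$. Embed $K$ into $k((x))$ by $y\mapsto g$, and put $R=K\cap k[[x]]$. This is a discrete valuation ring with fraction field $K$ and uniformizer $x$. It contains $O$, and $O\to R/x^cR=k[x]/(x^c)$ is surjective for all $c$.

Let $\CC_R$ be the category of pairs $(F,L)$, where $F\in\coh\mathbb P^2$ and $L$ is a finitely generated $R$-module, equipped with an identification of $L\ot_RK$ with the generic fibre $F_\eta$. It is a Noetherian abelian category, with kernels and cokernels computed componentwise. It is Hom-finite, since a morphism $(F,L)\to(F',L')$ that vanishes on $F$ maps $L$ into the torsion of $L'$.

\begin{prop}\label{arc}
The category $\CC_R$ is equivalent to $\cohproj A$ for a coherent $\Z$-algebra $A$. No such $A$ has finite torsion. In particular, no such $A$ is Noetherian.
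\end{prop}

\begin{proof}
Trivialize all $\OO(n)$ on the affine chart, and put $E_{n,b}=(\OO(-n),x^{-b}R)$. A morphism $E_{n,b}\to(F,L)$ is a pair $s\in H^0(F(n))$, $l\in L$ with $s=x^bl$ in $F_\eta$. Every $s$ occurs in such a pair for $b\ll0$. Every $l$ occurs up to a unit of $R$, because its image in $F_\eta$ has the form $s/f$ with $0\ne f\in k[x,y]$. So the finite sums of the $E_{n,b}$ form a countable category of generators $\GG$. We check the hypothesis of Proposition \ref{exist}.

For $X=(F,L)\in\GG$, let $F^{(b)}\subset F$ be the coherent subsheaf which equals $F$ outside $p$ and has stalk $F_p\cap x^bL$ at $p$. Then $\Hom(E_{n,b},X)=H^0(F^{(b)}(n))$. For $b\gg0$ we have $x^bL\subset F_p\ot_OR\subset x^{-b}L$, and $F_p$ is $x$-adically dense in $F_p\ot_OR$. Therefore $F^{(-b)}=F$, the stalk $F^{(b)}_p$ generates $x^bL$ over $R$, and
\begin{equation}\label{quot}
F/F^{(b)}\simeq(F_p\ot_OR)/x^bL.
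\end{equation}

Let $X_2\to X_1\to X_0$ be an exact pair in $\GG$. Extend it by a morphism $X_3\to X_2$ in $\GG$ to a complex $(F_\bullet,L_\bullet)$ which is exact in degrees $1$ and $2$. Let $N=H_0(F_\bullet)_p$. For $b\gg0$, the two long exact sequences coming from \eqref{quot} give
$$H_1(F^{(b)}_\bullet)\simeq H_2(F_\bullet/F^{(b)}_\bullet)\simeq H_2(F_{\bullet,p}\ot_OR)=\Tor_2^O(N,R)\simeq\Tor_3^O(N,K/R)=0,$$
since $O$ has global dimension $2$. So $F_2^{(\pm b)}\to F_1^{(\pm b)}\to F_0^{(\pm b)}$ is exact for both signs.

Now let a finitely generated $\DD\subset\GG$ and finitely many exact pairs in it be given. Choose first $b\gg0$ and then $n\gg0$, and put $E=E_{n,b}\oplus E_{n,-b}$ and $V=\Hom(E,-)|_\DD$. By Serre's vanishing theorem, $V$ is exact on the given pairs. For $(F,L)\in\DD$ the sheaves $F(n)$ and $F^{(b)}(n)$ are globally generated. So the maps from $E_{n,-b}$ cover $F$, and the maps from $E_{n,b}$ cover $L$. Thus $V$ is generating, which proves the first assertion.

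For the second, by Theorem \ref{main} it suffices to show that \Li\ fails. Let $q=(1,0)$, and let $\ell$ be the line through $p$ and $q$. Consider the objects
$$Y=(\OO,R),\quad Y'=(\OO(-1),R),\quad Z_p=(k_p,0),\quad Z_q=(k_q,0),\quad Z=(0,R/xR),$$
the morphisms $1,x,y:Y'\to Y$, and the exact sequences
\begin{gather*}
Y'\oplus Y'\xrightarrow{(x-1,\,y)}Y\to Z_q\to0,\qquad Y\to Z_p\oplus Z\to0,\\
0\to(\OO_\ell(-1),0)\to(\OO_\ell,0)\to Z_z\to0\qquad(z=p,q).
\end{gather*}
If \Li\ holds, Lemma \ref{diag} gives an embedded generating system $(E,V,\eps)$ which is exact on these sequences and is defined on all the above morphisms, as well as on the structure maps of the two direct sums. The last two sequences show that $V(Z_p)$ and $V(Z_q)$ have the same dimension $r$.

Write $E=(F,L)$. Then $V(Y)$ and $V(Y')$ are $k$-subspaces of $W=\Hom_K(F_\eta,K)$, and the morphisms $1,x,y$ act by multiplication. Consider the matrix
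$$\Psi(\xi,\zeta)=\bigl(V(x)-\xi V(1),\ V(y)-\zeta V(1)\bigr):V(Y')^2\to V(Y).$$
The cokernel of $\Psi(1,0)$ is $V(Z_q)$. Since $x,y\in K$ are algebraically independent, the cokernel of $\Psi(x,y)$ over $K$ has dimension at most $r$. The natural map $K\ot_kV(Y)\to W$ factors through this cokernel. So the $K$-span of $V(Y)$ has dimension at most $r$.

Choose $v_1,\ldots,v_r\in V(Y)$ which map to a basis of $V(Z_p)$ and to zero in $V(Z)$. Since $V$ is embedded, their images in $\Hom(F,k_p)$ are linearly independent. Hence $(v_i):F_p\to O^r$ is surjective, and the $v_i$ form a basis of the $K$-span of $V(Y)$. Write an arbitrary $v\in V(Y)$ as $\sum c_iv_i$ with $c_i\in K$. Evaluating on preimages in $F_p$ of the standard basis of $O^r$ shows that $c_i\in O\subset R$. But $v_i(L)\subset xR$, because $v_i$ maps to zero in $V(Z)$. So $v(L)\subset xR$ for all $v\in V(Y)$, and $V$ is not generating. This is a contradiction.
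\end{proof}

\begin{exs}
1. Let $A$ be a free algebra on a finite number $n\ge2$ of generators of degree $1$. By \cite[Section 3]{P}, its coherent modules have free tails, and $\cohproj A$ is not Hom-finite. So this category satisfies \Li\ but not \Lb.

2. Condition \La\ does not follow from Hom-finiteness. Let $\CC$ be the opposite category of $\coh\mathbb P^1$, which is countably generated if $k$ is countable. Let $s,t:\OO\to\OO(1)$ be the two coordinates, so that $s$ is a surjection in $\CC$. Under \La\ there would be a generating system $(E,V,\eps)$, defined on $s$ and $t$, with $V(s)$ surjective. Trivialize $\OO(1)$ at the generic point by $s$. Then $V(\OO(1))$ and $V(\OO)$ have the same image in $E_\eta$. This image is nonzero, finite-dimensional over $k$, and stable under multiplication by $t/s$, which is impossible. Hence $\CC$ is not of the form $\cohproj A$.
\end{exs}

\end{document}
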